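# A short proof of paired bootstrap consistency in functional linear regression under heteroscedasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Yeon, Dai and Nordman (2024) says that a bias-corrected paired bootstrap estimates the law of the studentized mean response in a functional linear model with heteroscedastic errors. Their proof develops perturbation theory for the sample and again for the resample, mostly in a long supplement. We give a short, self-contained proof. Both samples are compared directly with the population through one moment bound, and their eigenspaces are controlled by the eigenvalue equation alone. Several of the original assumptions are not needed. We also show that the printed statement, read literally, fails for some very flat spectra. The version proved here contains that statement when its eigengap condition is applied to every truncation level and, without this reading, when the eigenvalues decay regularly.

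**MSC:** Primary 62R10, 62G09; secondary 62E20.

**Keywords:** Asymptotic normality, bootstrapping pairs, effective dimension, functional principal components, scalar-on-function regression.

## 1. Introduction

Resampling pairs is the classical way to bootstrap a linear regression whose error variance depends on the regressor [4]. In a functional linear regression model (FLRM), the slope is usually estimated from a growing number of empirical principal components, so a proof of validity must also control random eigenspaces. For homoscedastic errors, central limit theorems and residual bootstraps were developed in [2, 5, 14].

Yeon, Dai and Nordman [15] treated heteroscedastic errors. They corrected the paired bootstrap (PB) by recentering its estimating equation, following Shorack [12]. Their main result, Theorem 2 of [15], is the consistency of this method. The proof needs a separate perturbation theory in the bootstrap world, and its details are in a supplement whose lemmas are numbered beyond fifty. The later work on wild and residual bootstraps [16, 13] also rests on perturbation theory or functional calculus. We have worked from the arXiv text of [15] and know its supplement only through the references made to it there.

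Our proof rests on three observations.

1. Unconditionally, a resampled average has at most twice the variance of a sample average. Each perturbation bound can therefore be proved once, around the population covariance, and used for both samples.
2. The equation $(\tilde\Gamma-\gamma_j)\phi_j=(\tilde\Gamma-\Gamma)\phi_j$, for an empirical covariance $\tilde\Gamma$, gives all the eigenspace bounds required. No contour integral or series expansion is used.
3. One weighted norm controls the estimator, the bootstrap correction and the studentization together.

The statement needs some care. It involves three truncation levels but prints an eigengap condition for only one, and Proposition 1 shows that it is false if read literally. Also, the proof in [15] reduces to centered regressors, although the scaling is defined with uncentered ones. Section 3 makes both points explicit and says exactly what is recovered.

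The tools have precedents. Our use of the eigenvalue equation is the residual bound of Davis and Kahan [3], and related identities are used for FLRMs in [7]. Normalizing by a ridge-regularized covariance, and the resulting effective dimension, come from learning theory [1]. The closest work in method is that of Hucker and Wahl [8], who use this change of norm to bound the prediction error of principal component regression; see also [9, 11] for relative eigenspace bounds. The final step is the classical bootstrap of a triangular-array mean [10]. What we add is the reduction of the PB theorem to these tools, the Lindeberg argument in Lemma 4, and the counterexample.

Section 2 describes the model and the bootstrap. Section 3 states the results, and Section 4 concludes. Appendices A and B contain the complete proof, and Appendix C gives the counterexample.

## 2. Description of the model and the bootstrap

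### 2.1. FLRMs with heteroscedastic errors

Let $X$ take values in an infinite-dimensional separable Hilbert space $\mathbb H$, with $\mathsf E\|X\|^2<\infty$, and let
$$Y=\mu(X)+\varepsilon,\qquad \mu(x)=\alpha+\langle\beta,x\rangle,\qquad \mathsf E[\varepsilon\mid X]=0,\qquad \mathsf E\varepsilon^2<\infty .$$
Put $Z=X-\mathsf EX$ and $x^{\otimes2}=\langle\cdot,x\rangle x$. The operators $\Gamma=\mathsf EZ^{\otimes2}$ and $\Lambda=\mathsf E(X\varepsilon)^{\otimes2}$ have eigenpairs $(\gamma_j,\phi_j)$ and $(\lambda_j,\psi_j)$, in decreasing order. The eigengaps are $\delta_1=\gamma_1-\gamma_2$ and $\delta_j=\min\{\gamma_{j-1}-\gamma_j,\gamma_j-\gamma_{j+1}\}$ for $j\ge2$.

We write $\Pi_m$ for the projection onto $\phi_1,\dots,\phi_m$, $Q_m=I-\Pi_m$, and $\Gamma_m^{-t}=\sum_{j\le m}\gamma_j^{-t}\phi_j^{\otimes2}$. The same notation, suitably decorated, applies to empirical covariances.

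Given independent copies $(X_i,Y_i)_{i\le n}$, let $\hat\Gamma$ be the empirical covariance of $X$ and $\hat\Delta$ the empirical cross-covariance of $X$ and $Y$, both with divisor $n$. The estimators at truncation level $m$ are
$$\hat\beta_m=\hat\Gamma_m^{-1}\hat\Delta,\qquad \hat\mu_m(x)=\bar Y+\langle\hat\beta_m,x-\bar X\rangle .$$

Three nonrandom levels depending on $n$ are used: $h$ for estimation, $k$ for residuals, and $g$ for centering the bootstrap. Let $X_0$ be an independent copy of $X$, and let $\hat\Lambda$ be the empirical covariance of the vectors $X_i\{Y_i-\hat\mu_k(X_i)\}$. The statistic of interest is
$$T_n=\sqrt{n/\hat s}\,\{\hat\mu_h(X_0)-\mu(X_0)\},\qquad \hat s=\|\hat\Lambda^{1/2}\hat\Gamma_h^{-1}(X_0-\bar X)\|^2 .$$

### 2.2. The corrected paired bootstrap

Draw $(X_i^*,Y_i^*)_{i\le n}$ from the data with replacement, and mark the resulting moments with a star. The estimators of [15] are
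$$\hat\beta_m^*=(\hat\Gamma_m^*)^{-1}\{\hat\Delta^*-(\hat\Delta-\hat\Gamma\hat\beta_g)\},\qquad \hat\mu_m^*(x)=\bar Y^*+\langle\hat\beta_m^*,x-\bar X^*\rangle .$$
Define $\hat s^*$ like $\hat s$, using the resample and $\hat\mu_k^*$. The symbol $T_n^*$ stands for either of
$$T^*_{n,\hat s}=\sqrt{n/\hat s}\,\{\hat\mu_h^*(X_0)-\hat\mu_g(X_0)\},\qquad T^*_{n,\hat s^*}=\sqrt{n/\hat s^*}\,\{\hat\mu_h^*(X_0)-\hat\mu_g(X_0)\}.$$
A statistic may be given any value when one of its denominators vanishes. With $\mathsf P^*$ denoting probability given the data, the PB is *consistent* if
$$\sup_y\big|\mathsf P^*(T_n^*\le y\mid X_0)-\mathsf P(T_n\le y\mid X_0)\big|\xrightarrow{\mathsf P}0. \tag{1}$$

## 3. Distributional results

### 3.1. Conditions

Put $Z_0=X_0-\mathsf EX$ and
$$a=\Gamma_h^{-1}Z_0,\qquad \chi=\langle a,X\rangle\varepsilon,\qquad \zeta=\langle a,Z\rangle\varepsilon,\qquad s=\mathsf E[\chi^2\mid X_0],\qquad v=\mathsf E[\zeta^2\mid X_0].$$
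Thus $s$ is the scaling $s_{h_n}(X_0)$ of [15], and $v=s$ when $\mathsf EX=0$. The following conditions come from [15], whose numbering of (A1)–(A8) we keep.

- **(A1)** $\ker\Gamma=\{0\}$.
- **(A2)** $\sup_j\gamma_j^{-2}\mathsf E\langle Z,\phi_j\rangle^4<\infty$.
- **(A3)** $j\mapsto\gamma_j$ is eventually convex.
- **(A4)** $\sup_j\gamma_j\,j\log j<\infty$.
- **(A5)** $n^{-1}\sum_{j\le h}\delta_j^{-2}\to0$.
- **(A6)** $h/s=O_{\mathsf P}(1)$.
- **(A7)** $\mathsf E|\langle X\varepsilon,\psi_j\rangle|^p\le C\lambda_j^{p/2}$ for all $j$, where $p=2+\delta$ and $\delta\in(0,2]$.
- **(A8)** $\sup_j\gamma_j^{-1}\langle\Lambda\phi_j,\phi_j\rangle<\infty$.
- **(T1)** $(h/n)^{\delta/2}\sum_{j\le h}\lambda_j^{-p/2}=O(1)$.
- **(T2)** With $\nu_j=\max\{j^u,\sum_{l\le j}\delta_l^{-2}\}$ for some $u>2$, we have $\sup_j j^{-1}\nu_j\langle\beta,\phi_j\rangle^2<\infty$ and $n=O(\nu_h)$.
- **(T3)** $g,k\to\infty$ and $\limsup g/h\le1$.

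Theorem 2 of [15] asserts (1) under all of these, with $u>7$, with $h/g$ convergent, and with
$$\mathsf E\|X\|^{4+2\delta}<\infty,\qquad h^{7/2}(\log h)^3+k^2\log k=o(\sqrt n). \tag{2}$$

Define the effective dimension and a relative gap ratio by
$$N_m=\sum_j\frac{\gamma_j}{\gamma_j+\gamma_m},\qquad \rho_n(m)=\frac{N_m\,\gamma_m}{\sqrt n\,(\gamma_m-\gamma_{m+1})}.$$
The sequence $N_m$ is nondecreasing, and
$$\frac m2\le N_m\le\sqrt n\,\rho_n(m)\le\frac{\operatorname{tr}\Gamma}{\delta_m}. \tag{3}$$
In particular, (A5) gives $\rho_n(h)\to0$. The two points raised in the introduction are expressed by the following conditions.

- **(C1)** $h/v=O_{\mathsf P}(1)$.
- **(C2)** $\rho_n(g\vee h)\to0$ and $N_k=o(\sqrt n)$.

Condition (C1) is just (A6) when $\mathsf EX=0$, the case to which the proof in [15] reduces at its first step. Condition (C2) follows from (A5) when $g,k\le h$.

### 3.2. Consistency of the paired bootstrap

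**Theorem 1.** *Assume (A1), (A2), (A5)–(A8), (T1)–(T3), (C1) and (C2). Then $\hat s/s\to1$ and $\hat s^*/s\to1$ in probability, and*
$$\sup_y\big|\mathsf P(T_n\le y\mid X_0)-\Phi(y\sqrt{s/v})\big|+\sup_y\big|\mathsf P^*(T_n^*\le y\mid X_0)-\Phi(y\sqrt{s/v})\big|\xrightarrow{\mathsf P}0,$$
*where $\Phi$ is the standard normal distribution function. In particular, (1) holds for both choices of $T_n^*$.*

Conditions (A3), (A4), (2) and $u>7$ are not used. The next result relates the theorem to the printed hypotheses.

**Corollary 1.** *Assume the hypotheses of [15, Theorem 2], and also (C1) if $\mathsf EX\ne0$. Then (1) holds in each of the following cases:*

*(i) Condition (A5) also holds with $g$ and with $k$ in place of $h$;*

*(ii) $\sum_{l>j}\gamma_l=O(j^{7/4}\gamma_j)$.*

Case (ii) includes every polynomial decay $\gamma_j\asymp j^{-c}$ with $c>1$, and hence the setting of [15, Example 1]. It puts no further restriction on the truncation levels.

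**Remark 1.** One may prefer to center the regressors in $\Lambda$, $\hat\Lambda$ and its bootstrap version, by $\mathsf EX$, $\bar X$ and $\bar X^*$ respectively. Theorem 1 then holds for any $\mathsf EX$, with $v=s$, so that (C1) is again (A6). The one extra term is handled in Step 3 of the proof.

### 3.3. Limitations of the printed statement

**Proposition 1.** *There is a model with $\mathsf EX=0$, and levels $k=h$ and $g=h+1$, that satisfies every hypothesis of [15, Theorem 2] but for which (1) fails with $T_n^*=T^*_{n,\hat s}$.*

The spectrum in this example is nearly flat on a long stretch just after level $h$, about which (A5) says nothing. Some addition to the printed hypotheses is therefore unavoidable. We do not claim that ours is the weakest possible. In particular, the example concerns $g$, and we do not prove that (C1) or the condition on $N_k$ is indispensable.

## 4. Concluding remarks

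The corrected PB estimator and the original estimator reduce to averages of the same scalar variable $\zeta$, by the same inequalities. The truncation level for the residuals needs no eigengap, and $\hat\beta_k$ need not be consistent in the norm of $\mathbb H$. The argument also gives the central limit theorem for $T_n$ under the hypotheses of Theorem 1. It gives no rate of convergence, and it does not address the results of [15] on the uncorrected bootstrap.

## Appendix A. On bounds common to the sample and the resample

Throughout, $O_{\mathsf P}$ and $o_{\mathsf P}$ refer to the joint law of the data, the resample and $X_0$. In a bound such as $o_{\mathsf P}(1)\|y\|$, the random factor does not depend on $y$. Constants $C$ do not depend on $n$ or on any index. We write $x_{[j]}=\langle x,\phi_j\rangle$; by (A1), the $\phi_j$ form a basis.

Let $\mathbb P_n$ and $\mathbb P_n^*$ be the empirical laws of $(X_i,\varepsilon_i)$ and $(X_i^*,\varepsilon_i^*)$, where $\varepsilon_i^*=Y_i^*-\mu(X_i^*)$ is the true error of the resampled pair. Let $U$ and $U^*$ be the corresponding cross-covariances of $X$ and $\varepsilon$.

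**The symbol $\mathbb M$ denotes either empirical law, and a tilde marks the corresponding statistic.** Thus
$$\tilde\Gamma=\mathbb MZ^{\otimes2}-(\mathbb MZ)^{\otimes2},\qquad \tilde U=\mathbb M(Z\varepsilon)-\mathbb MZ\,\mathbb M\varepsilon,\qquad \tilde\Delta=\tilde\Gamma\beta+\tilde U .$$
Put $D=\tilde\Gamma-\Gamma$.

For any Hilbert-valued function $F$ of $(X,\varepsilon)$,
$$\mathsf E\,\mathbb MF=\mathsf EF,\qquad \mathsf E\|\mathbb MF-\mathsf EF\|^2\le 2n^{-1}\mathsf E\|F\|^2. \tag{4}$$
Indeed, given the data, $\mathbb P_n^*F-\mathbb P_nF$ is centered and has second moment at most $n^{-1}\mathbb P_n\|F\|^2$.

Condition (A8) gives
$$C\gamma_j\ge\mathsf E[X_{[j]}^2(\varepsilon^2\wedge1)]\ge\tfrac12(\mathsf EX_{[j]})^2\,\mathsf E(\varepsilon^2\wedge1)-\gamma_j,$$
and $\mathsf E(\varepsilon^2\wedge1)>0$ by (A6). Combining this with (A2) and (A8), we get
$$(\mathsf EX_{[j]})^2\le C\gamma_j,\qquad \mathsf E[X_{[j]}^4+Z_{[j]}^4]\le C\gamma_j^2,\qquad \mathsf E[(X_{[j]}^2+Z_{[j]}^2)\varepsilon^2]\le C\gamma_j. \tag{5}$$

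**Lemma 1.** *Let $\|y\|_w^2=\sum_jw_jy_{[j]}^2/\gamma_j$, where the weights $w_j\ge0$ are nonrandom, may depend on $n$, and satisfy $\sum_jw_j\le C$. Then:*

*(a) $\mathsf E[\|X\|_w^4+\|Z\|_w^4+\|X\varepsilon\|_w^2+\|Z\varepsilon\|_w^2]\le C$;*

*(b) $\|\mathbb MZ\|_w+\|\tilde U\|_w=O_{\mathsf P}(n^{-1/2})$ and $\|\tilde U-\mathbb M(Z\varepsilon)\|_w=O_{\mathsf P}(n^{-1})$;*

*(c) $\mathsf E\|D\phi_j\|_w^2\le C\gamma_j/n$ for every $j$.*

*Proof.* Part (a) follows from (5) and the Cauchy–Schwarz inequality. Part (b) follows from (4), applied to $Z$, $Z\varepsilon$ and $\varepsilon$.

For (c), write
$$\langle D\phi_j,\phi_l\rangle=(\mathbb M-\mathsf E)(Z_{[j]}Z_{[l]})-\mathbb MZ_{[j]}\,\mathbb MZ_{[l]} .$$
An average of $n$ independent copies of a centered variable $W$ has fourth moment at most $3n^{-2}\mathsf EW^4$. Applying this to the sample, and conditionally to the resample, gives $\mathsf E(\mathbb MZ_{[j]})^4\le C\gamma_j^2/n^2$. With (4) and (5), it follows that $\mathsf E\langle D\phi_j,\phi_l\rangle^2\le C\gamma_j\gamma_l/n$. Multiply by $w_l/\gamma_l$ and sum over $l$. ∎

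Our only tool for eigenspaces is the following. Let $R$ be an orthogonal projection commuting with $\tilde\Gamma$, and suppose that the spectrum of $\tilde\Gamma$ on the range of $R$ is at distance at least $t>0$ from $\gamma_j$. Since $(\tilde\Gamma-\gamma_j)R\phi_j=RD\phi_j$,
$$\|R\phi_j\|\le t^{-1}\|RD\phi_j\|. \tag{6}$$

For a level $m$, define the mutually dual norms
$$\|x\|_{\pm m}=\|(\Gamma+\gamma_mI)^{\pm1/2}x\|.$$
The norm $N_m^{-1/2}\|\cdot\|_{-m}$ is of the type in Lemma 1, with weights summing to one.

**Lemma 2.** *Let $m=m_n$ be a sequence of levels.*

*(a) If $N_m=o(\sqrt n)$, then with probability tending to one,*
$$\|\tilde\Gamma_m^{-1}y\|_{+m}\le4\|y\|_{-m},\qquad \|Rx\|_{+m}\le2\|x\|_{+m},\qquad \|\tilde Q_mx\|_{+m}\le2\gamma_m^{1/2}\|\tilde Q_mx\|$$
*for all $x,y$ and all orthogonal projections $R$ commuting with $\tilde\Gamma$.*

*(b) If $\rho_n(m)\to0$, then $\|\tilde\Pi_m-\Pi_m\|=o_{\mathsf P}(1)$ and*
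$$\|(\tilde\Gamma_m^{-1}-\Gamma_m^{-1})y\|_{+m}\le o_{\mathsf P}\big(\sqrt{m/N_m}\big)\,\|y\|_{-m}.$$

*Proof.* Write $\gamma=\gamma_m$, $N=N_m$ and $S=\Gamma+\gamma I$, and drop $m$ from norms and projections. By Lemma 1(c), $\mathsf E\|D\phi_j\|_-^2\le C\gamma_jN/n$. Hence, in Hilbert–Schmidt norm,
$$\eta^2:=\|S^{-1/2}DS^{-1/2}\|_{\rm HS}^2=\sum_j\frac{\|D\phi_j\|_-^2}{\gamma_j+\gamma}=O_{\mathsf P}(N^2/n).$$
We have $(1-\eta)S\le\tilde\Gamma+\gamma I\le(1+\eta)S$. For $\eta<1$, the min–max principle then gives $|\tilde\gamma_j-\gamma_j|\le\eta(\gamma_j+\gamma)$.

(a) On the event $\eta\le1/4$ we have $\gamma/2\le\tilde\gamma_m\le3\gamma/2$. Therefore
$$0\le\tilde\Gamma_m^{-1}\le3(\tilde\Gamma+\gamma I)^{-1}\le4S^{-1},$$
which is the first bound. The other two follow by comparing $S$ with $\tilde\Gamma+\gamma I$. The latter commutes with $R$ and is at most $5\gamma/2$ on the range of $\tilde Q$.

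(b) Put $d=\gamma_m-\gamma_{m+1}$. With probability tending to one, $\eta\le d/(4\gamma)$. Then (a) applies and $\tilde\gamma_{m+1}\le\gamma_{m+1}+d/2$. For $j\le m$, this gives
$$\gamma_j-\tilde\gamma_{m+1}\ge\tfrac12(\gamma_j-\gamma_{m+1})\ge\frac{d\gamma_j}{2\gamma}.$$
The dual form of the third bound in (a) is $\|\tilde Qy\|\le2\gamma^{1/2}\|y\|_-$. So (6) yields $\|\tilde Q\phi_j\|\le(4\gamma/d)\gamma_j^{-1/2}\|D\phi_j\|_-$. Set
$$\kappa^2=\sum_{j\le m}\frac{\|D\phi_j\|_-^2}{\gamma_j}=O_{\mathsf P}(mN/n),\qquad \theta=\frac{4\gamma\kappa}{d}=O_{\mathsf P}\big(\rho_n(m)\sqrt{m/N}\big).$$
Since $\Pi$ and $\tilde\Pi$ both have rank $m$,
$$\|\tilde\Pi Q\|_{\rm HS}^2=m-\operatorname{tr}(\tilde\Pi\Pi)=\|\tilde Q\Pi\|_{\rm HS}^2\le\theta^2 .$$
Thus $\|\tilde\Pi-\Pi\|\le2\theta=o_{\mathsf P}(1)$, because $m\le2N$.

Finally, $\tilde\Gamma_m^{-1}D\Gamma_m^{-1}=\tilde\Pi\Gamma_m^{-1}-\tilde\Gamma_m^{-1}\Pi$, so
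$$\tilde\Gamma_m^{-1}-\Gamma_m^{-1}=\tilde\Gamma_m^{-1}\tilde\Pi Q-\tilde\Gamma_m^{-1}D\Gamma_m^{-1}-\tilde Q\Pi\Gamma_m^{-1}.$$
Apply the three terms to $y$. By (a), and the Cauchy–Schwarz inequality for the middle term, their $\|\cdot\|_+$ norms are at most
$$4\theta\gamma^{-1/2}\|Qy\|,\qquad 4\kappa\|\Gamma_m^{-1/2}y\|,\qquad 2\theta\gamma^{1/2}\|\Gamma_m^{-1}y\| .$$
Each of these is at most $C\theta\|y\|_-$. ∎

**Lemma 3.** *Let $m=m_n\le h$, and let $b=b_n$ be nonrandom with $|b_{[j]}|\le|\beta_{[j]}|$ for all $j$. Then*
$$\|(\tilde\Pi_m-\Pi_m)b\|+\|\tilde Q_h\beta\|=O_{\mathsf P}(h/\sqrt n).$$
*Moreover, $\|\tilde Q_m\beta\|=o_{\mathsf P}(1)$ for every sequence $m\to\infty$.*

*Proof.* Conditions (T2) and (A5) give $n=O(h^u)$ and $\beta_{[j]}^2\le C\min\{j^{1-u},j\delta_j^2\}$. In particular, $\|Q_h\beta\|^2\le Ch^{2-u}\le Ch^2/n$.

Lemma 1(c) with $w_j=\gamma_j$ gives $\|D\|_{\rm HS}=O_{\mathsf P}(n^{-1/2})$. By (A5), we may therefore assume $\|D\|\le\min_{j\le h}\delta_j/2$. Weyl's inequality $|\tilde\gamma_l-\gamma_l|\le\|D\|$ then lets us apply (6) with $t=\delta_j/2$. Take $R=\tilde Q_m$ when $j\le m$, and $R=\tilde\Pi_m$ when $m<j\le h$. In both cases $\|(\tilde\Pi_m-\Pi_m)\phi_j\|\le2\|D\phi_j\|/\delta_j$. Hence
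$$\|(\tilde\Pi_m-\Pi_m)b\|\le C\sum_{j\le h}\sqrt j\,\|D\phi_j\|+\|Q_h\beta\|\le Ch\|D\|_{\rm HS}+\|Q_h\beta\|=O_{\mathsf P}(h/\sqrt n).$$

For any $m$ it follows that
$$\|\tilde Q_m\beta\|\le\|\tilde Q_{m\wedge h}\beta\|\le\|Q_{m\wedge h}\beta\|+O_{\mathsf P}(h/\sqrt n).$$
This gives the remaining claims, since $h/\sqrt n\to0$ by (3). ∎

## Appendix B. On the proof for the paired bootstrap

We first verify a Lindeberg condition. The point to address is that (A7) and (T1) concern the eigenpairs of $\Lambda$, whereas $a$ is built from those of $\Gamma$.

**Lemma 4.** *For $F\in\{\chi,\zeta\}$ and every $t>0$,*
$$h^{-1}\mathsf E[F^2\mathbf 1\{F^2>tnh\}\mid X_0]\xrightarrow{\mathsf P}0 .$$

*Proof.* This property is preserved under sums, because
$$(x+y)^2\mathbf 1\{|x+y|>2c\}\le4x^2\mathbf 1\{|x|>c\}+4y^2\mathbf 1\{|y|>c\}.$$
It holds for $\chi-\zeta=\langle a,\mathsf EX\rangle\varepsilon$, since $\mathsf E\varepsilon^2<\infty$ and $\mathsf E\langle a,\mathsf EX\rangle^2\le Ch$ by (5). So it suffices to treat $\chi$.

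Put $M=\log h$ and $\omega=\lambda_h/(2M^2)$. Let $h'$ be the number of $j\le h$ with $\gamma_j>\omega$. We claim that $h-h'=o(h)$.

Suppose $h'<h$. Let $\mathcal L$ consist of the vectors in $\operatorname{span}(\psi_1,\dots,\psi_h)$ that are orthogonal to $\mathsf EX,\phi_1,\dots,\phi_{h'}$. Its dimension $q$ is at least $h-h'-1$. For $x\in\mathcal L$,
$$\mathsf E\langle X,x\rangle^2\le\omega\|x\|^2\le\langle\Lambda x,x\rangle/(2M^2).$$
Choose a basis $x_1,\dots,x_q$ of $\mathcal L$ that is orthonormal for $\langle\Lambda\cdot,\cdot\rangle$. Bessel's inequality gives $\sum_i\langle y,x_i\rangle^2\le\sum_{j\le h}\langle y,\psi_j\rangle^2/\lambda_j$. Split according to whether $|\varepsilon|\le M$, and use Hölder's inequality and (A7) on the second part:
$$q=\sum_i\mathsf E\langle X\varepsilon,x_i\rangle^2\le\frac q2+Ch\,\mathsf P(|\varepsilon|>M)^{\delta/p}.$$
Thus $q=o(h)$, which proves the claim.

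Now let $\chi_1=\langle\Gamma_{h'}^{-1}Z_0,X\varepsilon\rangle$. By (A8), $\mathsf E(\chi-\chi_1)^2\le C(h-h')=o(h)$, so $\chi-\chi_1$ has the required property. Minkowski's inequality, (A7) and (A2) give
$$\mathsf E\|X\varepsilon\|^p\le C(\operatorname{tr}\Lambda)^{p/2}<\infty,\qquad \mathsf E\|\Gamma_{h'}^{-1}Z_0\|^p\le C(h/\omega)^{p/2}.$$
By independence and then (T1),
$$h^{-1}\mathsf E[\chi_1^2\mathbf 1\{\chi_1^2>tnh\}]\le\frac{\mathsf E|\chi_1|^p}{h(tnh)^{\delta/2}}\le C(tn)^{-\delta/2}\omega^{-p/2}\le C(th)^{-\delta/2}M^p\to0 .\qquad∎$$

**Proof of Theorem 1.** Fix the norm
$$\|y\|_w^2=\|y\|^2+h^{-1}\|\Gamma_h^{-1/2}y\|^2+\sum_{m\in\{g,h,k\}}N_m^{-1}\|y\|_{-m}^2 .$$
Its weights sum to at most $\operatorname{tr}\Gamma+4$, so Lemma 1 applies. Its dual norm $\|x\|_{w'}=\sup_{\|y\|_w\le1}|\langle x,y\rangle|$ is bounded by $\|x\|$, and by $N_m^{1/2}\|x\|_{+m}$ for $m\in\{g,h,k\}$.

By (3) and (C2), Lemma 2(a) applies at all three levels. With probability tending to one, therefore,
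$$\|R\,\tilde\Gamma_m^{-1}y\|_{w'}\le8N_m\|y\|_w=o(\sqrt n)\|y\|_w,\qquad m\in\{g,h,k\}, \tag{7}$$
for every orthogonal projection $R$ commuting with $\hat\Gamma$ or with $\hat\Gamma^*$. Lemma 2(b) and the definition of the norm also give
$$\|(\tilde\Gamma_h^{-1}-\Gamma_h^{-1})y\|_{+h}\le o_{\mathsf P}(\sqrt h)\|y\|_w,\qquad \|\Gamma_h^{-1}y\|_{+h}\le\sqrt{2h}\,\|y\|_w. \tag{8}$$

*Step 1: consistency of the slopes.* Substituting $\tilde\Delta=\tilde\Gamma\beta+\tilde U$ in the definitions gives
$$\hat\beta_m-\beta=\hat\Gamma_m^{-1}U-\hat Q_m\beta,\qquad \hat\beta_m^*-\hat\beta_g=(\hat\Gamma_m^*)^{-1}V-\hat Q_m^*\hat\beta_g, \tag{9}$$
where $V=U^*-U+(\hat\Gamma^*-\hat\Gamma)(\beta-\hat\beta_g)$. By (7) and Lemmas 1 and 3, $\|\hat\beta_m-\beta\|_{w'}=o_{\mathsf P}(1)$ for $m\in\{g,h,k\}$.

Next, Lemma 1(c) gives
$$\|Dx\|_w^2=\sum_j\frac{w_j}{\gamma_j}\langle x,D\phi_j\rangle^2\le\|x\|_{w'}^2\sum_j\frac{w_j}{\gamma_j}\|D\phi_j\|_w^2=O_{\mathsf P}(n^{-1})\|x\|_{w'}^2 .$$
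Taking $x=\beta-\hat\beta_g$, for both choices of $D$, we obtain
$$\|V-(\mathbb P_n^*-\mathbb P_n)(Z\varepsilon)\|_w=o_{\mathsf P}(n^{-1/2}),\qquad \|V\|_w=O_{\mathsf P}(n^{-1/2}). \tag{10}$$
By (9),
$$\hat\beta_m^*-\beta=(\hat\Gamma_m^*)^{-1}V+\hat\Pi_m^*\hat\Gamma_g^{-1}U-\hat\Pi_m^*\hat Q_g\beta-\hat Q_m^*\beta .$$
In the norm $\|\cdot\|_{w'}$, the first two terms are $o_{\mathsf P}(1)$ by (7), and the last two by Lemma 3. So $\|\tilde\beta_m-\beta\|_{w'}=o_{\mathsf P}(1)$ for both samples and all three levels.

Since $\tilde\mu_m(x)-\mu(x)=\mathbb M\varepsilon+\langle\tilde\beta_m-\beta,x-\mathbb MX\rangle$, it follows that
$$\tilde\mu_m(x)-\mu(x)=\langle\tilde\beta_m-\beta,x-\mathsf EX\rangle+O_{\mathsf P}(n^{-1/2}), \tag{11}$$
with a remainder that does not depend on $x$.

*Step 2: linearization.* Put $r_n=\sqrt{h/n}$. Call a random vector $x$ *negligible* if it does not depend on $X_0$ and $\|\Gamma^{1/2}x\|=o_{\mathsf P}(r_n)$. Integrating over $X_0$ shows that then $\langle x,Z_0\rangle=o_{\mathsf P}(r_n)$. Note that $\|\Gamma^{1/2}x\|\le\|x\|_{+m}$ for every $m$.

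By (8), (10) and Lemma 1(b), the vectors
$$\hat\Gamma_h^{-1}U-\Gamma_h^{-1}\mathbb P_n(Z\varepsilon),\qquad (\hat\Gamma_h^*)^{-1}V-\Gamma_h^{-1}(\mathbb P_n^*-\mathbb P_n)(Z\varepsilon)$$
are negligible. It remains to treat the two bias terms in (9).

By Lemma 2(a), $\tilde Q_hx$ is negligible whenever $\|\tilde Q_hx\|=o_{\mathsf P}(r_n\gamma_h^{-1/2})$. The $\gamma_j$ are decreasing and summable, so $h\gamma_h\to0$, and hence $h/\sqrt n=o(r_n\gamma_h^{-1/2})$. Lemma 3 now shows that $\hat Q_h\beta$ is negligible.

For $\hat Q_h^*\hat\beta_g$, put $\ell=g\wedge h$ and write
$$\hat\beta_g=\hat\Pi_g\beta+\hat\Gamma_\ell^{-1}U+z,\qquad z=(\hat\Gamma_g^{-1}-\hat\Gamma_\ell^{-1})U .$$
For the first term, Lemma 3 gives
$$\|\hat Q_h^*\hat\Pi_g\beta\|\le\|(\Pi_h-\hat\Pi_h^*)\Pi_\ell\beta\|+\|(\hat\Pi_\ell-\Pi_\ell)\beta\|+\|\hat Q_h\beta\|=O_{\mathsf P}(h/\sqrt n).$$
For the second, Lemma 2(b) and (8) give
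$$\|\hat Q_h^*\hat\Gamma_\ell^{-1}U\|\le\|\hat\Pi_h-\hat\Pi_h^*\|\,\|\hat\Gamma_h^{-1}U\|\le o_{\mathsf P}(1)\gamma_h^{-1/2}\|\hat\Gamma_h^{-1}U\|_{+h}=o_{\mathsf P}(r_n\gamma_h^{-1/2}).$$
The third term vanishes unless $g>h$. In that case $\|\cdot\|_{+g}\le\|\cdot\|_{+h}$, and Lemma 2 at levels $g$ and $h$ gives
$$\|\hat Q_h^*z\|_{+g}\le2\|z\|_{+g}\le o_{\mathsf P}(r_n)+2\Big(2\sum_{h<j\le g}U_{[j]}^2/\gamma_j\Big)^{1/2}=o_{\mathsf P}(r_n).$$
Here the sum is $O_{\mathsf P}((g-h)/n)$, by Lemma 1(b) with weights $1/(g-h)$ on $h<j\le g$, and $g-h=o(h)$ by (T3).

Thus $\hat Q_h^*\hat\beta_g$ is negligible. Together with (11), this proves
$$\hat\mu_h(X_0)-\mu(X_0)=\mathbb P_n\zeta+o_{\mathsf P}(r_n),\qquad \hat\mu_h^*(X_0)-\hat\mu_g(X_0)=(\mathbb P_n^*-\mathbb P_n)\zeta+o_{\mathsf P}(r_n). \tag{12}$$

*Step 3: studentization.* Put $\tilde a=\tilde\Gamma_h^{-1}(Z_0-\mathbb MZ)$ and $\tilde\varepsilon=Y-\tilde\mu_k(X)$. Then $\tilde s$ is the variance of $\langle\tilde a,X\rangle\tilde\varepsilon$ under $\mathbb M$. By Step 1, $|\tilde\varepsilon-\varepsilon|\le o_{\mathsf P}(1)(1+\|Z\|_w)$, with one factor for all observations.

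Let $\mathsf E_0$ integrate over $X_0$ alone. We have $\mathsf E_0\langle a,y\rangle^2\le h\|y\|_w^2$. By (7) and (8),
$$\mathsf E_0\langle\tilde a-a,y\rangle^2=\|\Gamma^{1/2}(\tilde\Gamma_h^{-1}-\Gamma_h^{-1})y\|^2+\langle\mathbb MZ,\tilde\Gamma_h^{-1}y\rangle^2\le o_{\mathsf P}(h)\|y\|_w^2 .$$
Now $\langle\tilde a,X\rangle\tilde\varepsilon-\chi=\langle\tilde a-a,X\varepsilon\rangle+\langle\tilde a,X\rangle(\tilde\varepsilon-\varepsilon)$. Lemma 1(a) therefore gives
$$\mathsf E_0\,\mathbb M(\langle\tilde a,X\rangle\tilde\varepsilon-\chi)^2\le o_{\mathsf P}(h)\,\mathbb M\big[\|X\varepsilon\|_w^2+\|X\|_w^2(1+\|Z\|_w)^2\big]=o_{\mathsf P}(h).$$
By the triangle inequality for standard deviations,
$$\tilde s^{1/2}=(\operatorname{var}_{\mathbb M}\chi)^{1/2}+o_{\mathsf P}(\sqrt h). \tag{13}$$

For the variant in Remark 1, translation invariance lets us take $\mathsf EX=0$. The only change is the extra term $\langle\tilde a,\mathbb MZ\rangle\tilde\varepsilon$, whose mean square under $\mathbb M$ is $O_{\mathsf P}(h/n)$. So (13) still holds.

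*Step 4: the scalar limit theorems.* Let $F$ be $\chi/\sqrt s$ or $\zeta/\sqrt v$. Given $X_0$, it has mean zero and variance one. Lemma 4, (A6) and (C1) give
$$L_n(t):=\mathsf E[F^2\mathbf 1\{F^2>tn\}\mid X_0]\xrightarrow{\mathsf P}0\qquad(t>0).$$
It suffices to prove the theorem along a further subsequence of any given subsequence. We may thus assume that this convergence holds almost surely for all $t$, and argue with $X_0$ fixed.

Truncating $F^2$ at $tn$ and using (4) gives $\mathsf E|\mathbb MF^2-1|\le\sqrt{2t}+2L_n(t)$. Also $\mathbb MF\to0$ in probability by (4). So $\operatorname{var}_{\mathbb M}F\to1$ in probability, and (13) and (A6) give $\tilde s/s\to1$.

The Lindeberg–Feller theorem shows that $\sqrt n\,\mathbb P_nF$ is asymptotically standard normal. Given the data, the centered bootstrap summands have variance $\operatorname{var}_{\mathbb P_n}F\to1$. They satisfy Lindeberg's condition in probability, because $\mathbb P_nF\to0$ and $\mathbb P_n[F^2\mathbf 1\{F^2>tn\}]$ has mean $L_n(t)$. The same theorem, applied along subsequences, shows that the conditional law of $\sqrt n(\mathbb P_n^*-\mathbb P_n)F$ tends in probability to the standard normal law.

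Take $F=\zeta/\sqrt v$. By (12), (C1) and $\tilde s/s\to1$,
$$\sqrt{s/v}\,T_n=\sqrt n\,\mathbb P_nF+o_{\mathsf P}(1),\qquad \sqrt{s/v}\,T_n^*=\sqrt n(\mathbb P_n^*-\mathbb P_n)F+o_{\mathsf P}(1).$$
By Markov's inequality, the conditional probability that either remainder exceeds a fixed size tends to zero in probability. Since $s/v$ depends only on $X_0$, the theorems of Slutsky and Pólya finish the proof. ∎

**Proof of Corollary 1.** We verify (C2). In case (i) it follows from (3).

In case (ii), $N_j\le j+\gamma_j^{-1}\sum_{l>j}\gamma_l=O(j^{7/4})$, so $N_k=o(\sqrt n)$ by (2). Put $d_j=\gamma_j-\gamma_{j+1}$. For large $j$, (A3) gives $\gamma_{j+i}\ge\gamma_j-id_j\ge\gamma_j/2$ whenever $0\le i\le\gamma_j/(2d_j)$. Each such $i$ contributes at least $1/3$ to $N_j$, so $\gamma_j/d_j\le6N_j$. Hence
$$\rho_n(g\vee h)\le6N_{g\vee h}^2/\sqrt n=O(h^{7/2}/\sqrt n)\to0 .\qquad∎$$

## Appendix C. Proof of Proposition 1

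The example exploits the upward bias of empirical eigenvalues in a flat spectrum, a phenomenon studied in [8].

*The model.* Let $m_1=2$ and $m_{t+1}=m_t^{20}$. Put $\gamma_1=1$ and $\gamma_{m_t}=m_{t+1}^{-2}$, and interpolate linearly between these indices. The sequence is convex and satisfies (A4). Its gaps between $m_t$ and $m_{t+1}$ are of order $m_{t+1}^{-3}$, and $\sum_{j\ge m_t}\gamma_j\asymp m_{t+1}^{-1}$.

Let $\xi$ equal $m_t$ with probability $1/m_{t+1}$ for each $t\ge1$, and equal $1$ otherwise. Then $\mathsf E\xi^{12}<\infty$. Let $G$ be centered Gaussian with covariance $\Gamma/\mathsf E\xi^2$, and let $W$ be standard normal, with $\xi,G,W$ independent. Set
$$X=\xi G,\qquad Y=\varepsilon=\xi^2W,$$
so that $\beta=0$. For $m_{t+1}\le n<m_{t+2}$, take $h=k=m_t-1$ and $g=m_t$.

Here $\Lambda$ is a multiple of $\Gamma$, and $s$ is a constant times $\xi_0^2$ times a chi-square variable with $h$ degrees of freedom. Also $m_t^{20}\le n<m_t^{400}$, and $\gamma_j\ge\delta_j\ge c\,m_t^{-3}$ for $j\le h$ and some $c>0$. It follows that all hypotheses of [15, Theorem 2] hold, with $\delta=2$, $u=400$ and $h/g\to1$. Neither $T_n$ nor $\hat s$ depends on $g$. So Theorem 1, applied with $g=h$, shows that $T_n$ is asymptotically standard normal and that $\hat s=O_{\mathsf P}(h)$.

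Now restrict to $n=m_{t+1}$, so that $n=g^{20}$. Then
$$\gamma_g=n^{-2},\qquad \sum_{j>h}\gamma_j\asymp n^{-1},\qquad \sum_{j>n}\gamma_j=O(n^{-20}),\qquad N_h=O(g).$$
Let $A$ be the event that $\xi_l=g$ for exactly one index $l$, while all other $\xi_i$ are at most $g^{1/20}$. We have $\mathsf P(A)\to e^{-1}$. In the rest of the proof we condition on $A$, which preserves all $O_{\mathsf P}$ bounds.

*The fit at level $g$ is large.* Lemma 1(c), with weights $1/g$ on $j\le g$, gives $\|\Gamma_g^{-1/2}(\hat\Gamma-\Gamma)\Gamma_g^{-1/2}\|_{\rm HS}=O_{\mathsf P}(g/\sqrt n)$. By the min–max principle, $\hat\gamma_g\ge\gamma_g/2$ with probability tending to one. Hence $\|\hat\beta_g\|\le\|U\|/\hat\gamma_g=O_{\mathsf P}(n^{3/2})$.

Let $\mathbf X:\mathbb H\to\mathbb R^n$ have rows $X_i-\bar X$, and let $H$ be the projection onto its first $g$ left singular vectors. Then $\mathbf X\hat\beta_g=H(\varepsilon_i)_{i\le n}$. With $e$ the centered $l$th coordinate vector, write
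$$\mathbf Xx=\mathbf X\Pi_hx+\langle Q_hX_l,x\rangle e+\mathbf X'x,$$
where $\mathbf X'$ collects the centered contributions of $Q_hX_i$ for $i\ne l$.

We use the Chevet–Gordon inequality [6]: an operator with $n$ independent centered Gaussian rows of covariance $\Sigma$ has expected norm at most $\sqrt{n\|\Sigma\|}+\sqrt{\operatorname{tr}\Sigma}$. It gives $\|\mathbf X'\|=O_{\mathsf P}(g^{1/20}n^{-1/2})$. By Chebyshev's inequality, $\|Q_hX_l\|\asymp gn^{-1/2}$ with probability tending to one.

Since $\mathbf X-\mathbf X'$ has rank at most $g$, we have $\|(I-H)\mathbf X\|\le\|\mathbf X'\|$. Applying this to the unit vector along $Q_hX_l$ gives
$$\|(I-H)e\|\le2\|\mathbf X'\|/\|Q_hX_l\|=o_{\mathsf P}(1).$$
So $H_{ll}\to1$ in probability.

Given all $(\xi_i,G_i)$, the fitted value $\langle\hat\beta_g,X_l-\bar X\rangle$ is Gaussian with standard deviation at least $H_{ll}g^2$. On the other hand, splitting the coordinates at $j=n$ gives
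$$|\langle\hat\beta_g,X_l-\bar X\rangle|\le\|\Gamma^{1/2}\hat\beta_g\|\,O_{\mathsf P}(g\sqrt n)+\|\hat\beta_g\|\,O_{\mathsf P}(gn^{-10}).$$
The last term tends to zero. Therefore $\|\Gamma^{1/2}\hat\beta_g\|\ge g^{3/4}n^{-1/2}$ with probability tending to one.

*The bootstrap fit at level $h$ is small.* Since $\beta=0$, we have $\hat\beta_h^*=(\hat\Gamma_h^*)^{-1}(U^*-\hat Q_gU)$. Lemma 2(a) at level $h$, with its second bound in dual form, gives
$$\|\Gamma^{1/2}\hat\beta_h^*\|\le4\|U^*\|_{-h}+8\|U\|_{-h}=O_{\mathsf P}(g^{1/2}n^{-1/2}).$$
Thus $\sqrt{n/h}\,\|\Gamma^{1/2}(\hat\beta_h^*-\hat\beta_g)\|\to\infty$ in probability.

Write $X_0=\xi_0G_0$. Given everything except $G_0$, the difference $\hat\mu_h^*(X_0)-\hat\mu_g(X_0)$ is Gaussian, with standard deviation at least a constant times $\|\Gamma^{1/2}(\hat\beta_h^*-\hat\beta_g)\|$. As $\hat s=O_{\mathsf P}(h)$, we conclude that $|T^*_{n,\hat s}|\to\infty$ in probability given $A$. But (1) would make the unconditional law of $T^*_{n,\hat s}$ asymptotically standard normal. This contradicts $\mathsf P(A)\to e^{-1}$. ∎
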